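# Riffles and Products: Short Separable Factorizations of Pattern-Avoiding Permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Bourneuf, Geniet, and Thomassé proved that every permutation avoiding a fixed pattern of size $k$ is a product of boundedly many separable permutations. Their bound is doubly exponential in $k$, while the known lower bound is a sublinear power of $k$. We show that the right order is polynomial: $O(k^2)$ factors always suffice, and for some patterns $k-3$ factors are necessary. For permutations of strict twin-width $D$, the worst case lies between $D-1$ and $O(D\log D)$.

We view a permutation as a separated layout of a matching, and a factorization as a layout of a subdivision. In this setting, $q$ interleaved queues can be taken apart in $O(\log q)$ steps. We show that $O(k)$ rounds of this operation, each performed at all scales at once, untangle any permutation that avoids the pattern.

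## 1 Introduction

In this paper we study how to write a permutation as a product of simpler ones. All sets are finite, all orders are linear, and logarithms are binary.

**Patterns and Separable Permutations.** We treat a *permutation* as a pair $(<,\prec)$ of orders on a set $X$. It maps the $<$-rank of each element to its $\prec$-rank. Its *patterns* are its restrictions to subsets of $X$, and it *avoids* $\pi$ if none of them is isomorphic to $\pi$.

A *hierarchy* on $X$ is a family of nonempty subsets that contains $X$ and all singletons, and in which any two members are nested or disjoint. The *children* of a member are the maximal members properly contained in it. A hierarchy is *binary* if every non-singleton member has two children. An order *respects* a hierarchy if all members are intervals of the order. A permutation is *separable* if its two orders respect a common binary hierarchy [3].

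Let $\operatorname{dist}(<,\prec)$ be the least $m$ for which there are orders $<_0,\dots,<_m$, starting with $<$ and ending with $\prec$, such that every consecutive pair is separable. This is the least number of separable factors of the permutation $\sigma=(<,\prec)$, and we also denote it by $\operatorname{len}(\sigma)$. Let $f(\pi)$ be the supremum of $\operatorname{len}(\sigma)$ over all $\sigma$ avoiding $\pi$.

**Comparing Patterns and Factorizations.** Marcus and Tardos [10] proved that only exponentially many permutations of each size avoid a fixed pattern. Bonnet, Bourneuf, Geniet, and Thomassé [1] found a structural explanation: $f(\pi)$ is finite for every $\pi$. Their proof gives $f(\pi)\le 2^{2^{O(k)}}$ for patterns of size $k$.

In the other direction, there are only $2^{O(n)}$ separable permutations of size $n$. Hence Fox's lower bounds on the number of $\pi$-avoiding permutations [6] show that $f(\pi)$ can be as large as a fixed power of $k$, with exponent below $1$. To our knowledge, the gap left in [1] has remained open.

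**Open Problem 1** (see [1]). *Is $f(\pi)$ bounded by a polynomial in the size of $\pi$?*

**Separated Layouts.** A permutation is also a perfect matching drawn between two lines, that is, a *separated layout* in the terminology of Katheder, Kaufmann, Pupyrev, and Ueckerdt [9]. Its queues are the sets on which the two orders agree, and its stacks are the sets on which they are opposite. A product of $m$ permutations is a drawing, on $m+1$ lines, of the matching with every edge subdivided $m-1$ times.

Three ideas from [9] are our starting point. Reversing an interval exchanges stacks and queues. Interleaving a few vertex classes does little harm. Finally, building on Dujmović and Wood [5], $q$ queues can be routed through a binary tree with only $O(\log q)$ division vertices per edge. This logarithm is what allows us to afford the exponential constant of the Marcus–Tardos theorem.

The analogy raises a second question. A *division* of a permutation partitions $X$ into intervals of the first order, called *columns*, and into intervals of the second, called *rows*. Its *cells* are the nonempty intersections of a row and a column. The *width*, or strict twin-width [2, 7], is the least $D$ with the following property. One can pass from the division into singletons to the division with one cell by merging two consecutive rows or columns at a time, so that no row or column ever has more than $D$ cells. The bound of [1] is exponential in the width.

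**Open Problem 2.** *How many separable factors are needed for width $D$? Do $O(\log D)$ suffice, as they do for $D$ queues?*

**Our Contributions.** We answer Open Problem 1 positively and improve the lower bound to linear.

**Theorem 3.** *Every pattern $\pi$ of size $k\ge2$ satisfies $f(\pi)=O(k^2)$. For every $k\ge4$, some pattern $\pi$ of size $k$ satisfies $f(\pi)\ge k-3$.*

We also resolve Open Problem 2 up to a logarithmic factor.

**Theorem 4.** *Let $D\ge2$. Every permutation of width at most $D$ is a product of $O(D\log D)$ separable permutations, and some require at least $D-1$ factors.*

As in [1], which uses the delayed decompositions of Pilipczuk and Sokołowski [11] and of Bourneuf and Thomassé [4], we make progress because elements outside a subproblem enlarge any grid inside it. The recursion in [1] multiplies the number of factors at every level. In ours, all subproblems are solved simultaneously, so each level only adds the cost of a few riffles.

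## 2 Preliminaries

In this section we collect the operations on orders that we need. Restricting a binary hierarchy to a subset gives a binary hierarchy, so restriction does not increase distances. We write $\operatorname{dist}_Y$ for the distance between orders restricted to $Y$.

The first lemma is standard; see also [1].

**Lemma 5** (Substitution). *Suppose that two orders respect a hierarchy $\mathcal H$, and that for every member of $\mathcal H$ the two induced orders of its children have distance at most $m$. Then the two orders have distance at most $m$.*

*Proof.* For every member choose a sequence of exactly $m$ separable steps on its children, repeating orders if necessary. Let $<_i$ respect $\mathcal H$ and order the children of every member by the $i$-th order of its sequence. Refining every member by the binary hierarchy of its $i$-th step gives a binary hierarchy respected by both $<_{i-1}$ and $<_i$. ∎

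The next lemma is the binary-tree subdivision of [5, 9] in our language. Put $\rho(q)=4\lceil\log q\rceil$.

**Lemma 6** (Riffle). *If $X$ is partitioned into at most $q$ classes and two orders agree on each class, then their distance is at most $\rho(q)$. In particular, this holds whenever $|X|\le q$.*

*Proof.* Let $\lhd$ list the classes one after another, each in its common order. It suffices to show that each given order $<$ has distance at most $2\lceil\log q\rceil$ from $\lhd$. For one class this is clear. Otherwise, let $A$ be the union of the first half of the classes, rounded up, and let $B=X\setminus A$.

First list $A$ in the reverse of $<$, followed by $B$ in the order $<$. Every prefix of $<$ is an interval of this order, so the step is separable. Next reverse $A$, which is another separable step. Now $A$ and $B$ are intervals of both the current order and $\lhd$. By Lemma 5 we can treat them simultaneously, and induction completes the proof. ∎

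A *$(g,h)$-grid* in $(<,\prec)$ consists of $g$ disjoint $\prec$-intervals and $h$ disjoint $<$-intervals such that each of the former meets each of the latter. A permutation with a $(k,k)$-grid contains every pattern of size $k$. We use one external result.

**Lemma 7** (Marcus and Tardos [10], with the bound of Fox [6]). *There is an integer $c_k=2^{O(k)}$ with the following property. If an $r\times s$ zero-one matrix has more than $c_k\max(r,s)$ ones, then its rows and its columns can each be split into $k$ intervals so that all $k^2$ resulting submatrices contain a one.*

**Lemma 8** (Guillemot and Marx [7]). *A permutation with no $(k,k)$-grid has width at most $3c_k$.*

*Proof.* Consider a division with $r$ rows and $s$ columns, each having at most $3c_k$ cells. By symmetry assume $r\ge s$, and suppose $r\ge2$. By Lemma 7 there are at most $c_kr$ cells. Among $\lfloor r/2\rfloor\ge r/3$ disjoint pairs of consecutive rows, some pair has at most $3c_k$ cells in total. Merging this pair does not increase the number of cells in any column, so we can continue. ∎

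Finally, the *runs* of a set $A\subseteq X$ are the maximal $\prec$-intervals contained in $A$. We use three immediate facts:

- Every run of a subset of $A$ lies in a run of $A$.
- If $A'\subseteq A$ have $r'$ and $r$ runs, respectively, then $A\setminus A'$ has at most $r+r'$ runs.
- The number of runs of $A\cap Y$ in $(Y,\prec)$ is at most the number of runs of $A$ in $(X,\prec)$.

## 3 Short Factorizations

In this section we prove the upper bounds. We first treat permutations that can be swept from left to right with few runs. The way we cut the sweep is reminiscent of Simon's factorization forests [12].

**Lemma 9.** *There is a function $p(D)=O(\log^2(2D))$ such that $\operatorname{dist}(<,\prec)\le p(D)$ whenever every suffix of $<$ has at most $D$ runs.*

*Proof.* For $D=1$, the suffixes and singletons form a binary hierarchy respected by both orders. So we set $p(1)=1$. For $D\ge2$ we show that we can take
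$$p(D)=\rho(4D)+p(\lceil D/2\rceil).$$

Let $n=|X|$, and let $X_t$ be the set of elements of $<$-rank at least $t$. In particular $X_{n+1}=\emptyset$. Put $t_0=1$. As long as $t_i\le n$, let $t_{i+1}$ be the least $t>t_i$ such that $X_t$ meets at most $\lfloor D/2\rfloor$ runs of $X_{t_i}$. The set $E_i=X_{t_i}\setminus X_{t_{i+1}}$ has at most $2D$ runs, which we call *blocks*. The blocks partition $X$.

First consider a block $B\subseteq E_i$. It lies in a run $S$ of $X_{t_i}$. For $t_i<t<t_{i+1}$, the set $X_t$ meets at least $\lfloor D/2\rfloor$ runs of $X_{t_i}$ other than $S$. So at most $\lceil D/2\rceil$ runs of $X_t$ lie in $S$. Hence every suffix of $(B,<)$ has at most $\lceil D/2\rceil$ runs in $(B,\prec)$.

Next we order the blocks. Let $A_i$ be the union of the runs of $X_{t_i}$ that meet $X_{t_{i+1}}$, and let $A_{-1}=X$. Each $A_i$ is a union of blocks and has at most $\lfloor D/2\rfloor$ runs. Moreover,
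$$X_{t_{i+1}}\subseteq A_i\subseteq X_{t_i}\subseteq A_{i-1},$$
and the last $A_i$ is empty.

We pass from $A_{i-1}$ to $A_i$ by deleting one block at a time. First delete those runs of $A_{i-1}\setminus A_i$ that contain an end of a run of $A_{i-1}$, starting from that end. This never increases the number of runs. Then delete each remaining run of $A_{i-1}\setminus A_i$ from one end to the other. In this second phase the number of runs never decreases, and it ends at that of $A_i$. Thus every intermediate set has at most $\lfloor D/2\rfloor$ runs.

Let $<'$ list the blocks in their order of deletion, and order each block by $<$. The blocks are intervals of both $<'$ and $\prec$. The induction hypothesis applies inside each block and to the two orders of the blocks. By Lemma 5, $\operatorname{dist}(<',\prec)\le p(\lceil D/2\rceil)$.

It remains to compare $<$ with $<'$. Label each block of $E_i$ by its index among the blocks of $E_i$, and by whether it lies in $A_i$. If it does, it is deleted between $A_i$ and $A_{i+1}$. Otherwise it is deleted between $A_{i-1}$ and $A_i$. So $<$ and $<'$ agree on the union of all blocks with any given label. There are at most $4D$ labels, and Lemma 6 finishes the proof. ∎

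Now we replace the sweep by a tree. A *$D$-system* is a triple $(X,\mathcal H,\prec)$, where $\mathcal H$ is a binary hierarchy in which every member has at most $D$ runs.

For $\mathcal U\subseteq\mathcal H$, a *part* of $\mathcal U$ is a maximal set of elements that lie in exactly the same members of $\mathcal U$. There are at most $|\mathcal U|+1$ parts, since a part is determined by the smallest member of $\mathcal U$ containing it, if there is one.

For $a\ge2$, the system is *$(a,b)$-thin* if, for any $a$ disjoint $\prec$-intervals, there is a family $\mathcal U\subseteq\mathcal H$ with $|\mathcal U|\le b$ none of whose parts meets all $a$ intervals. It is *$(1,b)$-thin* if $|X|\le b$. We always assume $b\ge1$.

The following lemma is the core of the paper.

**Lemma 10.** *If $(X,\mathcal H,\prec)$ is an $(a,b)$-thin $D$-system and $<$ respects $\mathcal H$, then*
$$\operatorname{dist}(<,\prec)=O\big(a\log(2D)+\log^2(2D)+\log b\big).$$

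*Proof.* Fix $D$, and let $M(a,b)$ be the supremum of these distances. By Lemma 6, $M(1,b)\le\rho(b)$. For $a\ge2$ we prove
$$M(a,b)\le 2\rho(D)+1+\rho(2D)+\max\{p(3D),\,M(a-1,16Db)\}.\tag{1}$$
Iterating gives $M(a,b)\le O(a\log(2D))+p(3D)+\rho\big((16D)^{a-1}b\big)$, as required.

*Step 1: Riffling at all scales.* We call certain members of $\mathcal H$ *anchors*. The set $X$ is an anchor. The *successors* of a non-singleton anchor $I$ are the maximal members of $\mathcal H$ that are properly contained in $I$ and lie in a single run of $I$. They partition $I$, and they are anchors as well. The anchors form a hierarchy respected by $<$.

Let $<_1$ respect this hierarchy and order the successors of each anchor $I$ as follows. Successors in different runs of $I$ are ordered by $\prec$, and successors in the same run are ordered by $<$. By Lemmas 5 and 6,
$$\operatorname{dist}(<,<_1)\le\rho(D).$$

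The runs of all anchors form a second hierarchy, which both $<_1$ and $\prec$ respect. Fix a non-singleton member $R$ of it, and let $I$ be the smallest anchor having $R$ as a run. The children of $R$ are the runs of those successors of $I$ that lie in $R$. Choose a set $Y$ containing one element from each child. By Lemma 5 it suffices to show that
$$\operatorname{dist}_Y(<_1,\prec)\le\rho(D)+1+\rho(2D)+\max\{p(3D),\,M(a-1,16Db)\}.\tag{2}$$

Each successor of $I$ contains at most $D$ elements of $Y$. If $R=I$, then the successors are the two children of $I$ in $\mathcal H$. In that case $|Y|\le2D$ and (2) holds.

So assume that $F=I\setminus R$ is nonempty. The successors in $R$ are then exactly the maximal members of $\mathcal H$ contained in $R$. On $Y$, the orders $<_1$ and $<$ differ only inside these successors. Hence
$$\operatorname{dist}_Y(<_1,<)\le\rho(D).$$

*Step 2: Splitting off the sweeps.* The *trace* of a member $J\subseteq I$ of $\mathcal H$ is $J\cap F$. The members with a given nonempty trace $T$ form a chain $J_0\subset\dots\subset J_r$. For $s\ge1$, the children of $J_s$ are $J_{s-1}$ and a successor $K_s\subseteq R$. Define the *zone*
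$$Z_T=J_r\setminus J_0=K_1\cup\dots\cup K_r.$$
Every successor in $R$ occurs in exactly one zone, so the nonempty zones partition $R$. A zone has at most $2D$ runs, which we call *blocks*. Every block contains a run of a successor, and therefore an element of $Y$. Choose $Y^*\subseteq Y$ with exactly one element from each block.

Let $<_2$ be an order respecting $\mathcal H$ in which every $K_s$ precedes its sibling $J_{s-1}$. Then
$$\operatorname{dist}_Y(<,<_2)\le1.$$
Each zone is an interval of $<_2$, listed as $K_r,\dots,K_1$.

Define $<_3$ on $Y$ by listing the blocks in the $<_2$-order of their elements in $Y^*$, and ordering each block by $<_2$. This only rearranges the at most $2D$ blocks within each zone. By Lemmas 5 and 6,
$$\operatorname{dist}_Y(<_2,<_3)\le\rho(2D).$$

The blocks, restricted to $Y$, are intervals of both $<_3$ and $\prec$. So Lemma 5 gives
$$\operatorname{dist}_Y(<_3,\prec)\le\max\Big\{\max_B\operatorname{dist}_{B\cap Y}(<_2,\prec),\ \operatorname{dist}_{Y^*}(<_2,\prec)\Big\},$$
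where $B$ ranges over the blocks.

A nonempty $<_2$-suffix of $B\cap Y$ consists of at most $D$ elements of some $K_s$, together with $(J_{s-1}\setminus J_0)\cap B\cap Y$. It therefore has at most $3D$ runs in $B\cap Y$. By Lemma 9, the first term is at most $p(3D)$.

The restriction of our system to $Y^*$ is a $D$-system, and $<_2$ respects its hierarchy. To prove (2), it remains to show that this restriction is $(a-1,16Db)$-thin.

*Step 3: Saving one interval.* Take $a-1$ disjoint intervals of $(Y^*,\prec)$, which we may assume to be nonempty. If $a=2$, take $Y^*$ itself. Let $R_1,\dots,R_{a-1}$ be the smallest intervals of $(X,\prec)$ containing them. These are disjoint and lie in $R$.

We apply $(a,b)$-thinness twice. The first time, we add the interval of all elements $\prec$-before $R$. The second time, we add the interval of all elements after $R$. Let $\mathcal U$ be the union of the two resulting families, so $|\mathcal U|\le2b$. Call a part of $\mathcal U$ *full* if it meets all of $R_1,\dots,R_{a-1}$. Every full part is contained in $R$.

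We claim that at most $7b$ zones meet a full part. At most $2b$ zones contain a member of $\mathcal U$. Let $Z_T$ be any other zone that meets a full part, say in $e\in K_s$.

For each $z\in T$ we have $z\notin R$, so some $U\in\mathcal U$ contains exactly one of $e$ and $z$. Suppose that $e\in U$. Since $U\not\subseteq K_s$, the set $U$ contains the parent $J_s$ of $K_s$, and hence contains $z$. This is a contradiction. Thus $z\in U$ and $e\notin U$. This forces $U\subseteq J_s$, and so $U\cap F\subseteq T$.

It follows that $T$ is a union of sets $U\cap F$ with $U\in\mathcal U$. Hence it is a union of sets $Q\cap F$, where $Q$ is a part of $\mathcal U$. There are at most $2b+1$ parts, and any two traces are nested or disjoint. Therefore at most $2(2b+1)-1$ nonempty traces have this form. Since $2b+4b+1\le7b$, the claim follows.

Each zone contains at most $2D$ elements of $Y^*$. So at most $14Db$ elements of $Y^*$ lie in full parts.

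- If $a=2$, every element of $Y^*$ lies in a full part. Hence $|Y^*|\le14Db$.
- If $a\ge3$, restrict $\mathcal U$ to $Y^*$ and add the singletons of these elements. The new family has at most $2b+14Db\le16Db$ members. Each of its parts is a singleton or lies in a part of $\mathcal U$ that is not full. Neither kind meets all $a-1\ge2$ intervals.

This proves the required thinness, and with it (2) and (1). ∎

Thinness follows from the absence of grids.

**Lemma 11.** *Let $(X,\mathcal H,\prec)$ be a $D$-system, and let $<$ respect $\mathcal H$.*

1. *The system is $(2D+1,2)$-thin.*
2. *If $(<,\prec)$ has no $(g,h)$-grid, then the system is $(2g,\,h^2\,2^{2g+2})$-thin.*

*Proof.* Fix $a\ge2$ disjoint $\prec$-intervals, and process $\mathcal H$ from the singletons upwards. The *remainder* of a member is obtained by removing all marked members properly contained in it. Mark a member if its remainder meets all $a$ intervals. Singletons are never marked.

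Let $\mathcal U$ consist of the children of all marked members. Consider a part of $\mathcal U$, and let $J$ be the smallest member of $\mathcal U\cup\{X\}$ containing it. The part is disjoint from every marked member contained in $J$, since otherwise it would lie in a smaller member of $\mathcal U$. In particular, $J$ is unmarked and the part lies in its remainder. So no part meets all $a$ intervals, and it suffices to count the marked members.

For (1), let $a=2D+1$. Suppose that $I$ and $I'$ are marked, with $I'\not\subseteq I$. The remainder of $I'$ is disjoint from $I$, so each of our intervals meets both $I$ and $X\setminus I$. Each therefore contains two $\prec$-consecutive elements of which exactly one lies in $I$. There are at most $2D$ such pairs, a contradiction. Hence at most one member is marked.

For (2), let $a=2g$. There are no $h$ disjoint marked members, as they would give a grid. Now let $I_1\subset\dots\subset I_\ell$ be marked. Each difference $I_{j+1}\setminus I_j$ meets all $2g$ intervals, and it consists of a left and a right $<$-interval. One of these two sides meets at least $g$ of the intervals. Record this side and $g$ intervals that it meets.

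There are at most $2^{2g+1}$ possible records. If one occurred $h$ times, we would have a $(g,h)$-grid. Thus $\ell\le h\,2^{2g+1}$. Every marked member contains one of fewer than $h$ minimal marked members, so at most $h^2\,2^{2g+1}$ members are marked. ∎

It remains to produce $D$-systems from a permutation. We do this by inserting an order between its two orders.

**Lemma 12.** *Let $(<_x,<_y)$ have width at most $D$. Then there are an order $\prec$ and $D$-systems $(X,\mathcal H_x,\prec)$ and $(X,\mathcal H_y,\prec)$ such that $<_x$ respects $\mathcal H_x$ and $<_y$ respects $\mathcal H_y$. Moreover, if $(<_x,<_y)$ has no $(k,k)$-grid, then neither $(<_x,\prec)$ nor $(<_y,\prec)$ has a $(3k,k+2)$-grid.*

*Proof.* Read the sequence of divisions backwards, so that each step splits one row or one column. The columns, the rows, and the cells that occur form three binary hierarchies $\mathcal H_x$, $\mathcal H_y$, and $\mathcal T$.

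Let $\prec$ respect $\mathcal T$. If a cell is divided by a column split, order its children by $<_x$. Otherwise order them by $<_y$. Every row and every column is a union of at most $D$ cells, and so has at most $D$ runs. This proves the first assertion.

Suppose that $R_1\prec\dots\prec R_{3k}$ and $C_1<_x\dots<_xC_{k+2}$ form a grid in $(<_x,\prec)$. Put $C=C_2\cup\dots\cup C_{k+1}$. We claim that $u<_yv$ whenever $u\in R_i\cap C$ and $v\in R_j\cap C$ with $j\ge i+3$.

Let $N$ be the smallest cell containing $u$ and $v$, with children $N_1\ni u$ and $N_2\ni v$. The $\prec$-interval $N$ contains $R_{i+1}$ and $R_{i+2}$. Hence $R_{i+1}\subseteq N_1$ or $R_{i+2}\subseteq N_2$. In the first case $N_1$ meets $C_{k+2}$, and in the second case $N_2$ meets $C_1$. In neither case can all of $N_1$ precede all of $N_2$ in $<_x$. So $N$ was divided by a row split, and $u<_yv$.

Consequently, the $k$ sets $R_1\cap C,\ R_4\cap C,\ \dots,\ R_{3k-2}\cap C$ lie in disjoint $<_y$-intervals. Together with $C_2,\dots,C_{k+1}$, these intervals form a $(k,k)$-grid in $(<_x,<_y)$. The argument for $(<_y,\prec)$ is symmetric. ∎

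We can now derive both upper bounds.

*Proof of the upper bounds in Theorems 3 and 4.* Let $\sigma=(<_x,<_y)$ have width at most $D$, and take $\prec$ from Lemma 12. Then
$$\operatorname{len}(\sigma)\le\operatorname{dist}(<_x,\prec)+\operatorname{dist}(<_y,\prec).$$
By Lemma 11(1) and Lemma 10, both terms are $O(D\log D)$.

If $\sigma$ avoids a pattern of size $k$, then it has no $(k,k)$-grid. By Lemma 8 we may take $D=2^{O(k)}$. By Lemma 12 and Lemma 11(2), both systems are $(6k,2^{O(k)})$-thin. Lemma 10 now bounds both terms by $O(k^2)$. ∎

## 4 Long Factorizations

In this section we show that linearly many factors may be needed. We interleave a permutation with a single queue or stack, and prove that the step which removes it is wasted on a large pattern.

A *substitution* replaces every element of a permutation by another permutation, which becomes an interval in both orders. Let $\sigma^{(1)}=\sigma$, and let $\sigma^{(q+1)}$ arise by substituting a copy of $\sigma^{(q)}$ for every element of $\sigma$. We use two standard Ramsey properties of substitution; see Jelínek and Valtr [8] for the first.

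**Lemma 13.** *Let $\sigma$ have size $s$.*

1. *Every coloring of $\sigma^{(q)}$ with at most $q$ colors has a monochromatic copy of $\sigma$.*
2. *Every coloring of $\sigma^{(s+1)}$ has a copy of $\sigma$ that is monochromatic or has pairwise distinct colors.*

*Proof.* For (1), the case $q=1$ is clear. For $q>1$, either the last color appears in each of the $s$ substituted copies of $\sigma^{(q-1)}$, or induction applies to one of them.

For (2), if one of the $s$ substituted copies of $\sigma^{(s)}$ uses at most $s$ colors, apply (1). Otherwise, greedily pick elements of distinct colors, one from each copy. ∎

For a permutation $\tau=(<_x,<_y)$, let $\tau^+$ be obtained by inserting a new element, called a *marker*, directly after every element in $<_x$. In $<_y$, all markers precede all old elements. Among themselves the markers are either increasing or decreasing, and the next lemma holds for both choices.

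**Lemma 14.** *For every $\sigma$ with at least two elements and every $m\ge2$, there is an iterated substitution $\tau$ of $\sigma$ such that $\operatorname{len}(\tau^+)\le m$ implies $\operatorname{len}(\sigma)\le m-1$.*

*Proof.* Put $\sigma_m=\sigma^{(4)}$. For $t=m,\dots,1$, put $\sigma_{t-1}=\sigma_t^{(|\sigma_t|+1)}$. Let $\tau=\sigma_0$, and let $<_0,\dots,<_m$ be a sequence of separable steps from the first order of $\tau^+$ to its second.

Call a set of elements of $\tau$ *scattered* in an order if a marker lies between any two of its elements. Call it *gathered* if no marker lies between any two of its elements. The whole of $\tau$ is scattered in $<_0$ and gathered in $<_m$.

Suppose that a copy of $\sigma_{t-1}$ is scattered in $<_{t-1}$. Color its elements by the number of markers preceding them in $<_t$. By Lemma 13(2), it contains a copy of $\sigma_t$ that is scattered or gathered in $<_t$. The scattered outcome is impossible for $t=m$. So for some $t$ we obtain a copy $S$ of $\sigma_t$ that is scattered in $<_{t-1}$ and gathered in $<_t$.

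Let $\mathcal B$ be a binary hierarchy respected by $<_{t-1}$ and $<_t$. Any member of $\mathcal B$ that contains two elements of $S$ also contains a marker. Since it is an interval of $<_t$, it meets $S$ in a prefix or a suffix of $(S,<_t)$.

Restrict $\mathcal B$ to $S$, and let $S'<_tS''$ be the children of $S$. All non-singleton members inside $S'$ are $<_t$-prefixes. As the hierarchy is binary, every nonempty $<_t$-prefix of $S'$ is a member, and hence an interval of $(S,<_{t-1})$. So each element of $S'$ lies, in $<_{t-1}$, either before or after all of its $<_t$-predecessors in $S'$. This partitions $S'$ into one set on which the two orders agree and one on which they are opposite. The same holds for $S''$, using suffixes.

We have colored $S$ with four colors. Since $S$ contains $\sigma^{(4)}$, Lemma 13(1) yields a copy of $\sigma$ on which $<_{t-1}$ and $<_t$ are equal or opposite. An order and its reverse respect the same hierarchies. On this copy, step $t$ can therefore be absorbed into a neighboring step, which exists because $m\ge2$. ∎

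A permutation is *simple* if its two orders have no common interval other than the singletons and the whole set. An occurrence of a simple pattern in a substitution either lies in one substituted permutation or meets each of them at most once. Thus substitution preserves avoidance of a simple pattern.

**Lemma 15.** *For every $w\ge1$ there are a simple pattern $\pi_w$ of size $w+3$ and a class $\mathcal P_w$, closed under substitution and taking patterns, such that*

1. *every member of $\mathcal P_w$ avoids $\pi_w$;*
2. *every member of $\mathcal P_w$ has width at most $w+1$;*
3. *some $\sigma\in\mathcal P_w$ has $\operatorname{len}(\sigma)\ge w$.*

*Proof.* We first note that neither closure operation increases the width. For a pattern, restrict the divisions. For a substitution, first merge each substituted permutation into a single cell.

Let $\pi_1=2413$, and let $\mathcal P_1$ be the class of separable permutations. It is generated by $12$ and $21$, which have width $2$. So all three properties hold for $w=1$.

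Obtain $\pi_{w+1}$ from $\pi_w$ by adding an element that is lowest in $<_y$. There are at least five positions for it in $<_x$. Choose one that is neither first, nor last, nor adjacent to the previously lowest element.

The result is simple. Indeed, a common interval restricts to a common interval of $\pi_w$. A nontrivial one would therefore consist of all old elements, or of the new element and the previously lowest one. Both possibilities are excluded by our choice.

Choose the direction of the markers to be opposite to that of the two lowest elements of $\pi_{w+1}$. Let $\mathcal P_{w+1}$ be the closure of $\{\tau^+:\tau\in\mathcal P_w\}$ under substitution and taking patterns.

For (1), consider an occurrence of $\pi_{w+1}$ in $\tau^+$. Its two lowest elements cannot both be markers. So all its elements except possibly the lowest belong to $\tau$, and $\tau$ contains $\pi_w$. This is a contradiction. Avoidance passes to the closure because $\pi_{w+1}$ is simple.

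For (2), first merge the column of each element of $\tau$ with the column of its marker. Then follow a sequence of divisions for $\tau$. Before merging two columns, merge the two rows that hold their markers. These rows are consecutive because the markers are monotone. Every marker row has at most two cells, and every column has one more cell than in $\tau$. Finish by merging the last two rows. The width has grown by at most one.

For (3), the class $\mathcal P_2$ contains the non-separable permutation $3142$ or $2413$. To see this, take $\tau=12$ if the markers increase and $\tau=321$ if they decrease. For $w\ge2$, take $\sigma\in\mathcal P_w$ with $\operatorname{len}(\sigma)\ge w$ and apply Lemma 14 with $m=w$. The resulting $\tau$ lies in $\mathcal P_w$, and $\operatorname{len}(\tau^+)\ge w+1$. ∎

*Proof of the lower bounds in Theorems 3 and 4.* Apply Lemma 15 with $w=k-3$ and with $w=D-1$, respectively. ∎

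## 5 Conclusions and Open Questions

We have shown that avoiding a pattern of size $k$ guarantees a separable factorization of length polynomial in $k$, and that this length is at least linear for some patterns. Our bounds do not determine the exponent. We close with three questions.

1. Is $f(\pi)=O(k)$ for every pattern of size $k$? This would match Theorem 3, and it would imply the bound $2^{O(kn)}$ of Fox [6] on the number of $\pi$-avoiding permutations of size $n$.

2. Can the bound in Lemma 9 be lowered to $O(\log D)$? Arbitrary permutations of size $D$ show, by counting, that this would be optimal.

3. Do $O(D)$ factors suffice for width $D$? Lemma 10 spends $\Theta(\log D)$ steps per round, whereas each round of Lemma 15 forces only one.
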